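# Stable surfaces and the travelling salesman theorem: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villa proved that on a topologically stable $d$-surface the square sum of $\beta$-numbers is comparable to Hausdorff measure. We give a short proof, under a weaker topological hypothesis. The only substantial result we quote is the theorem of Azzam and Schul, which the original proof also uses. Quasiminimal sets, approximation by Ahlfors regular sets and the theory of uniform rectifiability are replaced by two elementary packing arguments. We also treat the companion theorem on covering surfaces: it fails for the original definition of stability, and we prove it for the weaker one.

## 1. Introduction

A curve of finite length must be nearly straight at most locations and scales. The **Analyst's Travelling Salesman Theorem** of Jones [J] and Okikiolu [O] makes this precise: the length of a curve is comparable to its diameter plus a weighted square sum of numbers $\beta$ measuring its distance from lines.

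For sets of dimension $d>1$, Azzam and Schul [AS] proved an estimate of the form
$$\operatorname{diam}(E)^d+\mathrm{BETA}(E)\approx \mathcal H^d(E)+\mathrm{BWGL}(E).$$
The extra term counts the balls in which $E$ is not close, in both directions, to a $d$-plane. They asked for geometric conditions under which it is controlled by $\mathcal H^d(E)$. Villa [V] answered with a topological condition, adapted from David [D]. Informally, his theorem reads as follows.

**Theorem 1.1.** *If $E$ is a topologically stable $d$-surface, then $\operatorname{diam}(E)^d+\mathrm{BETA}(E)\approx\mathcal H^d(E)$.*

The proof in [V] approximates $E$ by Ahlfors regular skeleta and transfers the topological condition to them. It then solves a minimisation problem and applies the David–Semmes theorem [DS3] that quasiminimal sets are uniformly rectifiable. Here we work on $E$ itself and bound $\mathrm{BWGL}(E)$ directly.

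### 1.1. Sketch of the proof

Stability implies that a map close to the identity cannot make all the coordinate projections of a piece of $E$ small. There are two ways for $E$ to be non-flat in a ball.

In the first, $E$ is not approximately a union of parallel $d$-planes. Then in every $d$-dimensional space of directions, some translation takes a point of $E$ into a hole. Given a map $u$ whose derivative has rank at least $d$, we use the hole to perturb $u$. The perturbation does not increase $|Du|^2$ anywhere on $E$, and lowers it by a fixed amount near one point. This can happen only boundedly often at a given point. We stop where the rank degenerates, and stability limits how often we have to start again.

In the second, $E$ is approximately a union of several parallel planes. Stability forces two sheets to have overlapping projections, and the total overlap is controlled by a telescoping sum.

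### 1.2. Structure of the paper

Sections 2–4 contain notation, precise statements and credits. The main theorem is proved in Sections 5–8. Section 9, which is not needed for the main theorem, deals with covering surfaces.

## 2. Preliminaries

Throughout, $1\le d<n$ and $E\subset\mathbb R^n$ is closed. Balls $B(x,r)$ are open, and $E(x,r):=E\cap\overline B(x,r)$. Matrices carry the Hilbert–Schmidt norm.

### 2.1. Measure, content, projections

We write $\mathcal H^d$ and $\mathcal H^d_\infty$ for Hausdorff measure and content, and $\mu=\mathcal H^d|_E$. For a set $J$ of $d$ indices, $\pi_J:\mathbb R^n\to\mathbb R^d$ is the corresponding coordinate projection. Put
$$m(S):=\sum_J|\pi_J(S)|,$$
where $|\cdot|$ is outer Lebesgue measure. Then $m$ is monotone and subadditive, and $m\lesssim\mathcal H^d_\infty\le\mathcal H^d$.

### 2.2. Cubes

We denote **Christ–David cubes** of $E$ by $Q$. They form nested Borel partitions of $E$. A cube of generation $k$ has side $\ell(Q)=5\lambda^k$, where $\lambda<1/1000$ is fixed. The centres $z_Q$ of a generation are $\lambda^k$-separated, and with $c_0=1/500$,
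$$E\cap B(z_Q,c_0\ell(Q))\subset Q\subset B_Q:=B(z_Q,\ell(Q)).$$
The family $\mathcal D(Q_0)$ consists of $Q_0$ and its descendants.

We denote **dyadic cubes** of $\mathbb R^n$ by $I,R,S$. We use the $2^n$ grids
$$\{2^{-k}([0,1)^n+j+(-1)^k\alpha):k\in\mathbb Z,\ j\in\mathbb Z^n\},\qquad\alpha\in\{0,1/3\}^n.$$
Given $x$ and $k$, one of them has a cube $I$ of side $2^{-k}$ containing $B(x,\ell(I)/6)$. This is the usual one-third trick.

### 2.3. Constants

Implicit constants may depend on $n,d,\lambda$ and on the stability parameter $\eta$ defined below. Further dependence is indicated when it matters.

## 3. Precise statements

### 3.1. The theorem of Azzam and Schul

For a ball $B$ of radius $r$ and $d$-planes $P$, set
$$\beta_E^{d,p}(B)^p=\inf_P\frac1{r^d}\int_0^1\mathcal H^d_\infty\{y\in E\cap B:\operatorname{dist}(y,P)>tr\}\,t^{p-1}dt,$$
$$d_B(E,P)=\frac1r\max\Big\{\sup_{E\cap B}\operatorname{dist}(\cdot,P),\ \sup_{P\cap B}\operatorname{dist}(\cdot,E)\Big\}.$$
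Fix a sufficiently large constant $\mathsf A$. Fix also $1\le p<p(d)$, where $p(d)=2d/(d-2)$ for $d>2$ and $p(d)=\infty$ otherwise. Call $Q$ **$\epsilon$-flat** if $d_{20B_Q}(E,P)<\epsilon$ for some $P$, and put
$$\mathrm{BETA}(Q_0)=\sum_{Q\in\mathcal D(Q_0)}\beta_E^{d,p}(\mathsf AB_Q)^2\ell(Q)^d,\qquad \mathrm{BWGL}_\epsilon(Q_0)=\sum_{\substack{Q\in\mathcal D(Q_0)\\ Q\text{ not }\epsilon\text{-flat}}}\ell(Q)^d.$$
We say that $E$ is **lower content regular** below scale $r_0$ if $\mathcal H^d_\infty(E\cap B(x,r))\ge cr^d$ for $x\in E$ and $r\le r_0$.

**Theorem 3.1** ([AS, Theorems I and II]). *Let $E$ be lower content regular below scale $\ell(Q_0)$. For all sufficiently small $\epsilon>0$,*
$$\ell(Q_0)^d+\mathrm{BETA}(Q_0)\approx\mathcal H^d(Q_0)+\mathrm{BWGL}_\epsilon(Q_0),$$
*with constants depending on $n,d,c,\mathsf A,p,\epsilon$. If $E$ is compact and $\mathrm{BETA}$ is finite for every cube of this generation, then $E$ is $d$-rectifiable.*

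The formulation with Christ–David cubes is [AV, Theorem 1.3]; the regularity hypothesis is local, as in [AS]. One lemma of [AS] is corrected in [H].

### 3.2. Stable surfaces

**Definition 3.2** ([V]). An *allowed deformation* in a ball $B$ of radius $s$ is a family of Lipschitz maps $\varphi_t:\mathbb R^n\to\mathbb R^n$, $0\le t\le1$, pointwise continuous in $t$, such that $\varphi_0=\mathrm{id}$, $\varphi_t=\mathrm{id}$ off $B$, $\varphi_t(\overline B)\subset\overline B$, and
$$\operatorname{dist}(\varphi_t(y),E)\le\alpha_0s\quad\text{for }y\in E\cap B.\tag{3.1}$$
The set $E$ is a **stable $d$-surface**, with parameters $r_0,\alpha_0,\delta_0,\eta_0,\gamma_0$, if the following holds. For each $x\in E$ and $0<r<r_0$ there is a ball $B=B(z,s)\subset B(x,r)$, with $z\in E$ and $s\ge\gamma_0r$, such that
$$\mathcal H^d\big(B(z,(1-\eta_0)s)\cap\varphi_1(E)\big)\ge\delta_0r^d$$
for every allowed deformation in $B$.

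We need less than this.

**Definition 3.3.** The set $E$ is **weakly stable**, with parameters $\eta\in(0,1]$ and $r_0$, if
$$\mathcal H^d\big(u(E(x,r))\big)>0$$
whenever $x\in E$, $0<r<r_0$, and $u:\mathbb R^n\to\mathbb R^n$ is Lipschitz with $|u-\mathrm{id}|\le\eta r$ on $E(x,r)$.

One may assume that $|u-\mathrm{id}|\le\eta r$ everywhere, by composing $u-\mathrm{id}$ with the nearest point retraction onto $\overline B(0,\eta r)$.

### 3.3. The main result

**Theorem 3.4.** *Let $E$ be a stable $d$-surface or, more generally, a weakly stable set. If $\ell(Q_0)\le r_0$, then*
$$\operatorname{diam}(Q_0)^d+\mathrm{BETA}(Q_0)\approx\mathcal H^d(Q_0).$$
*The constants depend only on $n,d,\mathsf A,p$ and $\eta$. For a stable surface one can take $\eta=\gamma_0\min(\alpha_0,\eta_0)/4$.*

This contains the main theorem of [V] (Theorem 3.6 there). The companion result is the following.

**Theorem 3.5.** *Let $E$ be lower content regular below scale $\ell(Q_0)$. There is a compact set $\Sigma\supset Q_0$, weakly stable with $r_0=\ell(Q_0)$ and $\eta=\eta(d,\lambda)$, such that*
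$$\mathcal H^d(\Sigma)\approx\operatorname{diam}(Q_0)^d+\mathrm{BETA}(Q_0).$$
*The constants depend only on $n,d,c,\mathsf A,p$. If the right side is finite, then $\Sigma$, and hence $Q_0$, is $d$-rectifiable.*

In [V, Theorem 1.1 and Corollary 3.7] this is asserted with $\Sigma$ stable in the sense of Definition 3.2. In that form it is false, as we show in Section 9.3.

## 4. Remarks on the literature

Exploiting holes to build Lipschitz functions with a prescribed directional derivative is the idea behind the width functions of Alberti, Csörnyei and Preiss [ACP]. Bate [B] used such functions to collapse purely unrectifiable sets; see also Takáč [T]. Section 6 can be read as a quantitative form of this circle of ideas.

The closest quantitative work is Merlo's solution of the WALA conjecture [M]. It also iterates perturbations over cubes that lack invariant directions, but for Ahlfors regular measures and with a different aim.

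Approximation by unions of planes is a criterion of David and Semmes [DS1], extended to lower content regular sets in [AV]. Packing cubes by counting overlaps of projections appears in [DS2]. The random grid in Lemma 5.2 is a classical device of dimension theory, and plays the part of [DS3, Proposition 12.61]. The subdivision scheme of Section 9 is in the spirit of Reifenberg's construction. We use none of these results.

## 5. First reductions

**Lemma 5.1.** *A stable $d$-surface is weakly stable with $\eta=\gamma_0\min(\alpha_0,\eta_0)/4$.*

*Proof.* Let $x,r,u$ be as in Definition 3.3, with $|u-\mathrm{id}|\le\eta r$ everywhere. Let $B(z,s)$ be given by Definition 3.2. Choose a Lipschitz function $0\le\chi\le1$ equal to $1$ on $B(z,(1-\eta_0/2)s)$ and to $0$ off $B(z,(1-\eta_0/4)s)$.

The maps $\varphi_t=\mathrm{id}+t\chi\,(u-\mathrm{id})$ move points by at most $\min(\alpha_0,\eta_0)s/4$, so they form an allowed deformation. If $\varphi_1(y)\in B(z,(1-\eta_0)s)$, then $\chi(y)=1$ and $\varphi_1(y)=u(y)$. Hence $\mathcal H^d(u(E(x,r)))\ge\delta_0r^d$. ∎

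From here to the end of Section 8, $E$ is weakly stable.

**Lemma 5.2.** *Let $x\in E$ and $0<r<r_0$. If $u$ is Lipschitz and $|u-\mathrm{id}|\le\eta r/2$ on $E(x,r)$, then*
$$m\big(u(E(x,r))\big)\ge\big(\eta r/\sqrt n\big)^d.$$

*Proof.* Put $K=u(E(x,r))$ and $h=\eta r/\sqrt n$, and suppose that $m(K)<h^d$. For $a$ uniformly distributed in $[0,h)^n$, the probability that $\pi_J(K)$ meets $\pi_J(a)+h\mathbb Z^d$ is at most $|\pi_J(K)|/h^d$. So for some $a$, no $y\in K$ has $d$ coordinates with $y_i\in a_i+h\mathbb Z$. By compactness there is $\tau\in(0,h/2)$ such that no $y\in K$ has $d$ coordinates with $\operatorname{dist}(y_i,a_i+h\mathbb Z)\le\tau$.

Let $g_i:\mathbb R\to\mathbb R$ collapse each interval $[a_i+kh+\tau,\,a_i+(k+1)h-\tau]$ to its midpoint, and be affine in between. The Lipschitz map $g(y)=(g_1(y_1),\dots,g_n(y_n))$ moves points by at most $\sqrt n\,h/2=\eta r/2$. Each point of $g(K)$ has at least $n-d+1$ coordinates in a fixed countable set. Thus $\mathcal H^d(g(K))=0$, and $g\circ u$ contradicts weak stability. ∎

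Taking $u=\mathrm{id}$ gives
$$r^d\lesssim m(E(x,r))\lesssim\mathcal H^d_\infty(E(x,r))\qquad(x\in E,\ 0<r<r_0).\tag{5.1}$$
In particular $E$ is lower content regular below scale $r_0$, and $\operatorname{diam}Q_0\approx\ell(Q_0)$. By Theorem 3.1, it remains to prove that for each $\epsilon\in(0,1)$,
$$\mathrm{BWGL}_\epsilon(Q_0)\lesssim_\epsilon\mu(Q_0).\tag{5.2}$$

We first dispose of the cubes near the edge of $Q_0$. Call $Q\in\mathcal D(Q_0)$ **$K$-peripheral** if $K\ell(Q)\ge\ell(Q_0)$ or $KB_Q$ meets $E\setminus Q_0$. The next lemma uses only lower content regularity.

**Lemma 5.3.** *The sum of $\ell(Q)^d$ over the $K$-peripheral cubes is $\lesssim_K\mu(Q_0)$.*

*Proof.* The set $E\cap B(z_Q,c_0\ell(Q)/2)\subset Q$ has measure $\gtrsim\ell(Q)^d$. If $Q$ is peripheral, then on this set the function $\min\{\ell(Q_0),\operatorname{dist}(\cdot,E\setminus Q_0)\}$ lies between $c_0\ell(Q)/2$ and $(K+1)\ell(Q)$. So these sets have bounded overlap. ∎

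It is convenient to treat the other cubes in a dyadic grid. A **marked cube** is a dyadic cube $I$ with $\ell(I)<r_0$, together with a point $x_I\in E$ such that $B(x_I,\ell(I)/6)\subset I$. Put $r_I=\ell(I)/100$. We say that $I$ is **$\delta$-ruled** by a $d$-dimensional linear subspace $V$ if
$$\operatorname{dist}(y+v,E)\le\delta r_I\quad\text{for all }y\in E(x_I,r_I)\text{ and }v\in V\text{ with }|v|\le r_I.$$
A *family* of marked cubes will mean finitely many distinct cubes from one grid, each with one mark.

## 6. Packing the cubes which are not ruled

**Proposition 6.1.** *Let $0<\delta<1$, and let $\mathcal B$ be a family of marked cubes, none of which is $\delta$-ruled by any subspace. Then*
$$\sum_{I\in\mathcal B}\ell(I)^d\lesssim_\delta\mu\Big(\bigcup_{I\in\mathcal B}I\Big).$$

### 6.1. The function attached to a hole

**Lemma 6.2.** *Let $y\in E$, $|v|\le r$ and $\operatorname{dist}(y+v,E)>\delta r$. Put $e=-v/|v|$. There is $f\in C_c^\infty(B(y,3r))$, with $|f|\le2r$ and $|D^2f|\le C_\delta/r$, such that $q:=-\partial_ef$ satisfies*
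$$0\le q\le1\ \text{ and }\ |\nabla f|\le5q/\delta\ \text{ on }E,\qquad q=1\ \text{ on }B(y,\delta r/20).$$

*Proof.* Take $r=1$ and write points as $y+v+se+w$, with $w\perp e$. The point $y$ has $w=0$ and $s=|v|\in(\delta,1]$. Let
$$f_0=(2-s-4|w|/\delta)_+\ \text{ for }s\ge0,\qquad f_0=0\ \text{ for }s<0.$$
This function is locally Lipschitz off the disc $\{s=0,\ |w|\le\delta/2\}$, and that disc is at distance more than $\delta/2$ from $E$. Off the disc, $\nabla f_0$ is almost everywhere either $0$ or $-e-4w/(\delta|w|)$. The second case holds on $B(y,\delta/10)$.

So $f_0$ satisfies the required inequalities almost everywhere off the disc. They are convex conditions on the gradient. Hence we can take for $f$ a mollification of $f_0$ at scale $\delta/20$. ∎

### 6.2. The stopping time

We use two constants. The first, $\theta\in(0,1)$, depends only on $n$ and $\eta$ and is fixed in Section 6.3. The second, $t>0$, is then taken small in terms of $n,\eta,\theta,\delta$.

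Fix $R\in\mathcal B$. We examine the cubes $I\in\mathcal B$ contained in $R$ in order of decreasing size, skipping those which lie in a cube already placed in $\mathrm{Stop}(R)$. Each examined cube is placed in $\mathrm{Stop}(R)$ or in $\mathrm{Tree}(R)$. In the latter case it receives a map
$$\phi_I=t\,\xi_If_I,$$
where $\xi_I\in\mathbb R^n$, $|\xi_I|\le1/\theta$, and $f_I$ comes from Lemma 6.2 with $r=r_I$ and is supported in $B(x_I,4r_I)\subset I$.

When we reach $I$, put
$$u_I=\mathrm{id}+\sum_{I'\in\mathrm{Tree}(R),\ I'\supsetneq I}\phi_{I'},\qquad A_I=Du_I(x_I).$$
Summing a geometric series gives $|D^2u_I|\le C_\delta t/(\theta r_I)$. So if $t$ is small,
$$|Du_I-A_I|\le\theta\delta/20\quad\text{on }I.\tag{6.1}$$

If the $d$-th largest singular value of $A_I$ is at most $\theta$, place $I$ in $\mathrm{Stop}(R)$.

Otherwise place $I$ in $\mathrm{Tree}(R)$, and let $V$ be the span of the first $d$ right singular vectors of $A_I$. Since $I$ is not ruled by $V$, there are $y_I\in E(x_I,r_I)$ and $v\in V$ to which Lemma 6.2 applies. Let $e,f_I,q$ be as in that lemma. As $e\in V$, we can choose $\xi_I$ with $A_I^T\xi_I=e$ and $|\xi_I|\le1/\theta$. On $E\cap I$, by (6.1),
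$$\begin{aligned}|D(u_I+\phi_I)|^2-|Du_I|^2&=2t\,(Du_I^T\xi_I)\cdot\nabla f_I+t^2|\xi_I|^2|\nabla f_I|^2\\&\le2t\Big(-q+\frac\delta{20}|\nabla f_I|\Big)+\frac{t^2}{\theta^2}|\nabla f_I|^2\\&\le-\frac32tq+\frac{25t^2}{\theta^2\delta^2}q\ \le\ -tq,\end{aligned}$$
provided $t\le\theta^2\delta^2/50$.

Note that $R\in\mathrm{Tree}(R)$, because $u_R=\mathrm{id}$. At the end of the process, set
$$u=\mathrm{id}+\sum_{I\in\mathrm{Tree}(R)}\phi_I,\qquad D_I=B(y_I,\delta r_I/20).$$
Adding the last inequality along the chain of cubes containing a point, we get
$$|Du(x)|^2+t\,\#\{I\in\mathrm{Tree}(R):x\in D_I\}\le n\qquad(x\in E).\tag{6.2}$$
Also $|u-\mathrm{id}|\le4tr_R/\theta\le\eta r_R/2$ if $t$ is small.

### 6.3. Two estimates

Write
$$G_R=(E\cap R)\setminus\bigcup_{S\in\mathrm{Stop}(R)}S,\qquad\sigma(R)=\sum_{S\in\mathrm{Stop}(R)}\ell(S)^d.$$

**Lemma 6.3.** *For a suitable $\theta=\theta(n,\eta)$,*
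$$\ell(R)^d\le\tfrac12\sigma(R)+C\mu(G_R),\tag{6.3}$$
$$\sum_{I\in\mathrm{Tree}(R)}\ell(I)^d\lesssim_\delta\sigma(R)+\mu(G_R).\tag{6.4}$$

*Proof.* On $S\in\mathrm{Stop}(R)$ we have $u=u_S$. The matrix $A_S=Du(x_S)$ has norm at most $\sqrt n$ by (6.2), and it is within $C\theta$ of a matrix of rank less than $d$. By (6.1), $u(S)$ therefore lies within $C\theta\ell(S)$ of a $(d-1)$-dimensional disc of radius $C\ell(S)$. Hence $m(u(S))\le C\theta\ell(S)^d$, with $C=C(n)$.

By (6.2) again, $u$ is locally $2\sqrt n$-Lipschitz near $E$, so $m(u(G_R))\le C\mu(G_R)$. Lemma 5.2, applied to $E(x_R,r_R)\subset R$, now gives
$$\ell(R)^d\le C_1\big(\theta\,\sigma(R)+\mu(G_R)\big),\qquad C_1=C_1(n,\eta)\ge1.$$
The choice $\theta=1/(2C_1)$ proves (6.3).

For $I\in\mathrm{Tree}(R)$, let $D_I'$ be the ball concentric with $D_I$ and of half the radius. By (5.1),
$$\ell(I)^d\lesssim_\delta m(E\cap D_I')\lesssim\mu(G_R\cap D'_I)+\sum_{S\in\mathrm{Stop}(R),\ S\cap D_I'\ne\emptyset}\ell(S)^d.$$
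We sum this over $I$. By (6.2), a point of $G_R$ lies in at most $n/t$ balls $D_I$. If $S$ meets $D_I'$, then $S\subsetneq I$, and either $x_S\in D_I$ or $\ell(S)\gtrsim\delta\ell(I)$. For a given $S$, the first alternative holds for at most $n/t$ cubes $I$, and the second for at most $C_\delta$. This proves (6.4). ∎

*Proof of Proposition 6.1.* Let $\mathrm{Top}$ be the smallest family which contains the maximal cubes of $\mathcal B$ and contains $\mathrm{Stop}(R)$ whenever it contains $R$. As $R$ ranges over $\mathrm{Top}$, the families $\mathrm{Tree}(R)$ cover $\mathcal B$, the families $\mathrm{Stop}(R)$ are disjoint, and the sets $G_R$ are disjoint.

Put $U=\bigcup_{I\in\mathcal B}I$ and $T=\sum_{R\in\mathrm{Top}}\ell(R)^d<\infty$. Summing (6.3) gives $T\le T/2+C\mu(U)$, so $T\lesssim\mu(U)$. Summing (6.4) finishes the proof. ∎

## 7. Packing the cubes with more than one sheet

We now know that, apart from a family with controlled sum, $E$ looks like a union of parallel planes. It remains to see that there is usually only one plane.

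By the Cauchy–Binet formula, for each $d$-dimensional subspace $V$ there is $J$ such that
$$|v|\le\kappa|\pi_Jv|\ \text{ for }v\in V,\qquad\kappa:=\tbinom nd^{1/2}.\tag{7.1}$$
Put $b=1/(16\kappa)$.

**Proposition 7.1.** *For each $h\in(0,b]$ there is $\delta\in(0,h)$ with the following property. Let $\mathcal B$ be a family of marked cubes. Suppose that each $I\in\mathcal B$ is $\delta$-ruled by a subspace $V_I$, and that some point of $E(x_I,br_I)$ is at distance at least $hr_I$ from $x_I+V_I$. Then*
$$\sum_{I\in\mathcal B}\ell(I)^d\lesssim_h\mu\Big(\bigcup_{I\in\mathcal B}I\Big).$$

*Proof.* For an integer $L$ to be chosen, call the dyadic subcubes $I'\subset I$ of side $2^{-L}\ell(I)$ the *small cubes* of $I$. Define
$$\operatorname{exc}(I)=\sum_{I'}m(E\cap I')-m(E\cap I)\ge0.$$
Let $R$ be a maximal cube of $\mathcal B$, and let $M_k$ be the sum of $m(E\cap I)$ over its dyadic subcubes of side $2^{-k}\ell(R)$. Since $0\le M_k\lesssim\mu(R)$,
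$$\sum_{I\subset R}\operatorname{exc}(I)=\sum_{k\ge0}(M_{k+L}-M_k)\lesssim L\mu(R).$$
So it suffices to show that $\operatorname{exc}(I)\gtrsim_h\ell(I)^d$ for $I\in\mathcal B$.

Rescale so that $r_I=1$. Write $x=x_I$ and $V=V_I$, and take $J$ as in (7.1). We may assume that $\operatorname{exc}(I)\le1$, so that
$$\sum_{I'}m(E\cap I')\le C(n).\tag{7.2}$$
Claim 2 will fix a constant $\rho=\rho(n,\eta)<1/2$. We choose $\delta$ and $L$ so that both $\delta$ and the diameter of the small cubes are at most $\rho^2h/100$.

**Claim 1.** *There is $N=N(n,\eta)$ such that, for $\rho^2h/8\le s\le1$, at most $N$ planes $y+V$ with $y\in E(x,1)$ can be at mutual distances $\ge s$.*

On each such plane choose $\gtrsim s^{-d}$ points which are $s$-separated and within distance $1$ of $y$. Each is within $\delta\le s/10$ of a point $z\in E$. The sets $E(z,s/5)$ lie in $I$, and no small cube meets two of them. By (5.1), each has $m(E(z,s/5))\gtrsim s^d$. So every plane contributes $\gtrsim1$ to (7.2), which proves the claim.

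**Claim 2.** *If $y\in E(x,1/2)$ and $\rho h/8\le s\le1/2$, then $\pi_J(E(y,s))$ contains a ball of radius $\rho s$.*

Put $a=\eta/(3\kappa\sqrt d)$, $\rho=a^{2N+1}/2$, and $s_j=a^{2j}s$ for $0\le j\le N$. Suppose that every $E(y,s_j)$ contains a point $y_j$ with $\operatorname{dist}(y_j,y+V)>as_j$. Then the $N+1$ planes $y_j+V$ are at mutual distances at least $as_N/2=\rho s$, contrary to Claim 1. So for some $j$, the set $E(y,s_j)$ lies within $as_j$ of $y+V$.

Tile $\mathbb R^d$ by closed cubes of side $as_j\ge2\rho s$. We show that the compact set $K=\pi_J(E(y,s_j))$ contains a tile.

If it does not, choose in each tile meeting $K$ an interior point outside $K$. Project radially from this point to the boundary of the tile, interpolating on a small neighbourhood of the point which misses $K$. This gives a Lipschitz map $\psi$ of $\mathbb R^d$ which preserves each tile and sends $K$ into the boundaries of the tiles.

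Let $\iota:\mathbb R^d\to y+V$ be the inverse of $\pi_J|_{y+V}$. It is $\kappa$-Lipschitz by (7.1). The map $\iota\circ\psi\circ\pi_J$ sends $E(y,s_j)$ to an $\mathcal H^d$-null set, and moves its points by at most
$$\big(1+\kappa+\kappa\sqrt d\big)as_j\le\eta s_j.$$
This contradicts weak stability, and the claim follows.

**Conclusion.** Take $s=h/4$. By Claim 2, $\pi_J(E(x,s))$ contains a ball $B(w,\rho s)$. Let $y\in E(x,b)$ be at distance at least $h$ from $x+V$. The point of $y+V$ which projects to $w$ is within $\kappa(s+b)\le1/8$ of $y$. Since $I$ is ruled, it is within $\delta$ of some $z\in E$, and $z\in E(x,1/2)$.

The set $\pi_J(E(z,\rho s/2))$ lies in $B(w,\rho s)$. By Claim 2, it contains a ball of radius $\rho^2s/2$. On the other hand $|z-x|\ge h-\delta$, so $E(z,\rho s/2)$ and $E(x,s)$ are at distance at least $h/2$, and no small cube meets both.

Thus a ball of radius $\rho^2s/2$ is covered at least twice by the sets $\pi_J(E\cap I')$. Therefore $\operatorname{exc}(I)\gtrsim(\rho^2h)^d$. ∎

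## 8. End of the proof of Theorem 3.4

Recall that only (5.2) is left to prove. Put $h=\epsilon b/4$, let $\delta$ be given by Proposition 7.1, and set $K=4000\sqrt n/b$. Lemma 5.3 takes care of the $K$-peripheral cubes.

Let $Q\in\mathcal D(Q_0)$ be neither $K$-peripheral nor $\epsilon$-flat. In one of the $2^n$ grids choose a marked cube $I$ with
$$x_I=z_Q,\qquad20\ell(Q)\le br_I<40\ell(Q).$$
Then $\operatorname{diam}I<K\ell(Q)$, so indeed $\ell(I)<r_0$, and $E\cap I\subset Q_0$.

Suppose that $I$ were $\delta$-ruled by some $V$, with $E(x_I,br_I)$ lying within $hr_I$ of $x_I+V$. Then
$$d_{20B_Q}(E,z_Q+V)\le\frac{hr_I}{20\ell(Q)}\le\frac{2h}b<\epsilon,$$
which is excluded. So $I$ satisfies the hypothesis of Proposition 6.1 or that of Proposition 7.1.

Each $I$ arises from boundedly many $Q$, and we keep one of the corresponding marks. Applying the two propositions to arbitrary finite subfamilies in each grid gives (5.2). Theorem 3.4 follows. ∎

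## 9. Covering a lower content regular set

We now prove Theorem 3.5, so $E$ is only assumed to be lower content regular. Put $F=\overline{Q_0}$. For each generation, $F$ is covered by the balls $\overline{B_Q}$ with $Q\in\mathcal D(Q_0)$, and $\sum\ell(Q)^d\lesssim\mathcal H^d(Q_0)$. Hence $\mathcal H^d(F)\lesssim\mathcal H^d(Q_0)$.

### 9.1. Construction of the covering surface

Fix a power $\Lambda\ge(10d)^d$ of $1/\lambda$, and take $\epsilon\le1/(40\Lambda)$ small enough for Theorem 3.1. Put $\ell_k=\Lambda^{-k}\ell(Q_0)$, and let $X_k$ be the set of centres of the cubes in $\mathcal D(Q_0)$ of side $\ell_k$.

Call $Q\in\mathcal D(Q_0)$ *bad* if it is $21$-peripheral or not $\epsilon$-flat. If $Q$ has side $\ell_k$ and is not bad, there is a plane $P_Q$ such that
$$E\cap20B_Q\text{ is within }\ell_{k+1}/2\text{ of }P_Q,\qquad P_Q\cap20B_Q\text{ is within }\ell_{k+1}/2\text{ of }F.\tag{9.1}$$

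A *cell of level $k$* is an ordered affine simplex, possibly degenerate, of diameter at most $10\ell_k$ and dimension at most $d$. It is *close* if all its points are within $\ell_{k+1}$ of $F$. Faces of close cells are close. All chains are taken modulo $2$.

Let $\sigma$ be a close cell of level $k$, and put $M=\lceil2d\Lambda\rceil$. The edgewise subdivision [EG] cuts $\sigma$ into $M^{\dim\sigma}$ ordered simplices of diameter at most $5\ell_{k+1}$, compatibly with faces. Call their sum $\operatorname{sd}\sigma$.

Move each vertex of $\operatorname{sd}\sigma$ to a nearest point of $X_{k+1}$, chosen by a fixed rule. Vertices move by at most $2\ell_{k+1}$. We obtain a sum $\sigma'$ of cells of level $k+1$, the *children* of $\sigma$. Let $H\sigma$ be the usual prism chain joining $\operatorname{sd}\sigma$ to $\sigma'$. Then
$$\partial(\sigma')=(\partial\sigma)',\qquad\partial H\sigma=\operatorname{sd}\sigma+\sigma'+H\partial\sigma.\tag{9.2}$$

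Define the *curtain* of a $(d-1)$-cell $\tau$ of level $k$ recursively, and extend it linearly:
$$\mathcal C\tau=H\tau+\mathcal C(\tau')\ \text{ if }\tau\text{ is close},\qquad\mathcal C\tau=0\ \text{ otherwise}.$$
For each $j\ge1$, the curtain has at most $dM^{(d-1)j}$ $d$-cells of level $k+j$, each with a vertex in $F$. Since $M^{d-1}\le\Lambda^d/2$, the sum of $\ell_{k+j}^d$ over all these cells is $\lesssim\ell_k^d$. The curtain lies within $3\ell_{k+1}$ of $\tau$.

Let $\Sigma$ be the union of $F$ and the following closed flat $d$-discs, all centred on $F$.

1. For each bad $Q$, we take a disc of centre $z_Q$ and radius $\ell(Q)$. These discs are chosen in pairwise distinct planes.
2. Let $\sigma$ be a $d$-cell of level $k$, with vertices in $X_k$, which is not close. For $\sigma$, and for each cell in the curtains of its faces, we take a disc containing that cell, of radius $10\ell_j$, where $j$ is its level.

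Only finitely many discs have radius above any given positive number, so $\Sigma$ is compact. By (9.1) and convexity, the vertices of a cell $\sigma$ as in (2) are centres of bad cubes. Each cube arises from boundedly many such cells. The discs in (1) overlap in null sets. Using Lemma 5.3 and Theorem 3.1, we conclude that
$$\mathcal H^d(\Sigma)\approx\mathcal H^d(Q_0)+\sum_{Q\text{ bad}}\ell(Q)^d\approx\operatorname{diam}(Q_0)^d+\mathrm{BETA}(Q_0).$$

### 9.2. The covering surface is weakly stable

Put $\eta=1/(100\Lambda^2)$. Let $x\in\Sigma$ and $0<r<\ell(Q_0)$, and let $u$ be Lipschitz with $|u-\mathrm{id}|\le\eta r$. Suppose that $\mathcal H^d(u(\Sigma(x,r)))=0$.

Then $\Sigma(x,r)$ contains no flat $d$-disc of radius $2\eta r$. Indeed, by Brouwer's theorem, the projection of the image of such a disc onto its plane contains a ball. In particular, $x$ lies in no added disc of radius $\ge r/4$, so $\operatorname{dist}(x,F)\le r/4$.

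Choose $k$ with $100\ell_k\le r<100\Lambda\ell_k$, so that $\eta r<\ell_{k+1}$. Choose $Q\in\mathcal D(Q_0)$ of side $\ell_k$ with $|z_Q-x|\le r/4+\ell_k$. Then $20B_Q\subset B(x,r)$. The cube $Q$ is not bad, since otherwise its disc would lie in $\Sigma(x,r)$.

Let $\pi$ be the orthogonal projection onto $P_Q$, and put $g=\pi\circ u$. Let $T\subset P_Q$ be a regular $d$-simplex with centre $\pi(z_Q)$ and circumradius $\ell_k$. By (9.1), $T$ is a close cell of level $k$. Its descendants, and all the associated subdivisions, prisms and curtains, involve countably many simplices, all lying in $2B_Q$.

The compact set $g(\Sigma(x,r))$ is null. So we can pick $y\in P_Q$ outside it, with $|y-\pi(z_Q)|<\ell_{k+1}$, and also outside the images under $g$ of the $(d-1)$-faces of all these simplices.

For each of these $d$-simplices $\sigma$, let $\deg\sigma$ be the degree modulo $2$ of $g\circ\sigma$ at $y$. It is invariant under subdivision, and its linear extension vanishes on boundaries. It vanishes for simplices contained in $\Sigma$. It also vanishes for all cells of sufficiently high level, since these are close to $F\cap\overline B(x,r)$. We can therefore define
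$$D(\sigma)=\deg(\sigma+\mathcal C\partial\sigma).$$

If $\sigma$ is close, then (9.2) and the definition of $\mathcal C$ give
$$D(\sigma)=\deg(\sigma+H\partial\sigma+\mathcal C\partial\sigma')=\deg(\sigma'+\mathcal C\partial\sigma')=D(\sigma').$$
If $\sigma$ is a descendant of $T$ which is not close, then $D(\sigma)=0$ by the choice of the discs in (2). Also $D(\sigma)=0$ at high levels. By downward induction on the level, $D(T)=0$.

However, $T$ has inradius $\ell_k/d\ge10\ell_{k+1}$, and $|g-\pi|<\ell_{k+1}$. So $\deg T=1$. The curtains of the faces of $T$ lie within $3\ell_{k+1}$ of $\partial T$, so their images miss $y$. Hence $D(T)=1$, a contradiction.

Thus $\Sigma$ is weakly stable. If $\mathcal H^d(\Sigma)<\infty$, Theorem 3.4 shows that the $\beta$-sums of $\Sigma$ are finite, and Theorem 3.1 shows that $\Sigma$ is rectifiable. This proves Theorem 3.5. ∎

### 9.3. Why the covering theorem needs weak stability

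Cut $C_j=[4^{-j},2\cdot4^{-j}]\times[0,4^{-j}]^{n-1}$ into $j^n$ equal cubes, and let $Y_j$ be the union of their $d$-faces. Put
$$E=(\mathbb R^d\times\{0\})\cup\bigcup_{j\ge1}Y_j,$$
and let $Q_0$ be a cube centred at the origin. The set $E$ is closed and lower content regular. The number $\beta_E^{d,p}(\mathsf AB_Q)$ vanishes unless $Q$ is within $C\ell(Q)$ of the origin or of a $(d-1)$-face. Hence
$$\mathrm{BETA}(Q_0)\lesssim\ell(Q_0)^d+\sum_jj^n4^{-jd}<\infty.$$

Let $\Sigma\supset Q_0$ be any closed set with $\mathcal H^d(\Sigma)<\infty$, and fix any parameters in Definition 3.2. For large $j$, take $x\in Y_j$ nearest to the centre of $C_j$, and put $r=4^{-j-1}$. Let $B\subset B(x,r)$ be any ball of radius $s\ge\gamma_0r$.

Every point of $\overline B$ is within $\sqrt n\,4^{-j}/j\le\alpha_0s$ of $\Sigma$, so (3.1) is no restriction. Since $\Sigma$ has empty interior, we can push $\Sigma\cap B$ radially onto $\partial B$ from a point of $B\setminus\Sigma$. This is an allowed deformation, and $\varphi_1(\Sigma)\cap B=\emptyset$. So no closed set of finite measure containing $Q_0$ satisfies Definition 3.2.

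Weak stability amounts to the natural repair, namely replacing (3.1) by $|\varphi_t-\mathrm{id}|\le\alpha_0s$. The proof of Lemma 5.1 shows that the repaired condition implies weak stability. The converse follows from Lemma 5.2 at radius $r/4$, with $B=B(x,r)$, $\alpha_0=\eta/8$ and $\eta_0=1/2$. Theorems 3.4 and 3.5 give both halves of the travelling salesman theorem for this class.
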